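\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[british]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Cc}{\mathrm{C_c}}
\newcommand{\Cst}{\mathrm C^*}
\newcommand{\Hils}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\inv}{^{-1}}
\newcommand{\htens}{\mathbin{\hat\otimes}}
\newcommand{\inpro}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\title{Composing topological correspondences with a Bruhat function}
\author{Claude}
\date{Autonomous unpublished manuscript}

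\begin{document}

\begin{abstract}
Holkar proved that topological correspondences between locally compact groupoids with Haar systems can be composed when the bispaces are Hausdorff and second countable, and that composition induces the interior tensor product of $\Cst$-correspondences. We give a short proof. The measures on the composite are written down directly from a Bruhat function on the first bispace. Neither groupoid cohomology nor a descent theorem for measures is needed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $(G_i,\chi_i)$, $i=1,2,3$, be locally compact groupoids with Haar systems, and let
\[
(G_1,\chi_1)\xrightarrow{(X,\alpha)}(G_2,\chi_2)\xrightarrow{(Y,\beta)}(G_3,\chi_3)
\]
be topological correspondences. Thus $X$ and $Y$ are bispaces carrying families of measures that are invariant on the right and quasi-invariant on the left, with Radon--Nikodym cocycles $\Delta_1$ and $\Delta_2$. By~\cite{H1}, they give $\Cst$-correspondences $\Hils(X)$ and $\Hils(Y)$. For Hausdorff and second countable $X$ and $Y$, Holkar defines a composite $(\Omega,\mu)$ and proves in \cite[Theorem~2.18]{H2} that
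\[
\Hils(\Omega)\simeq\Hils(X)\htens_{\Cst(G_2,\chi_2)}\Hils(Y).
\]
This article gives a simpler proof of that theorem, the existence of a composite included. Numbered references to~\cite{H2} are to its arXiv version.

The space $\Omega$ is the quotient of $Z=X\times_{G_2^{(0)}}Y$ by the diagonal action of $G_2$. The difficulty lies in the measures. The families $\alpha$ and $\beta$ combine to a family $m$ on $Z$, but $\Delta_2$ prevents $m$ from descending to $\Omega$. One needs a positive $G_3$-invariant function $b$ on $Z$ with coboundary $\Delta_2$, and measures $\mu_u$ on $\Omega$ such that $bm_u$ is the integral against $\mu_u$ of the Haar measures on the orbits.

The proof in~\cite{H2}, which is also the one recalled in~\cite{H3}, finds $b$ first and $\mu$ afterwards. It constructs invariant probability measures on a proper groupoid (Lemma~1.7 there) and deduces that the first real cohomology vanishes (Proposition~1.10). It applies this to $\log\Delta_2$ to get $b$, and shows that $bm_u$ is invariant (Proposition~2.3 and Lemma~2.7). Finally, it uses a descent theorem for invariant measures (Proposition~2.2).

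We go in the opposite direction, and all these steps drop out. Choose a Bruhat function $c$ for the action of $G_2$ on $X$, and \emph{define} $\mu_u$ as the image of $cm_u$ in $\Omega$. One application of the quasi-invariance of $\beta$ then shows that this is a solution, with
\[
b(x,y)=\int_{G_2}c(x\gamma)\,\Delta_2(\gamma,\gamma\inv y)\dd\chi_2^{s_X(x)}(\gamma).
\]
Since $G_3$ does not act on the variable $x$, this function is visibly $G_3$-invariant. That settles a point left open in \cite[Remark~2.10]{H2}, where the computation needs a $G_3$-invariant cutoff function on $Z$ but the one chosen need not be invariant. For the isomorphism, we view functions on $\Omega$ as equivariant functions on $Z$. Then $b$ disappears from the formulae, and the inner products and the left actions are each compared by one interchange of integrals.

The ingredients have a history. The notion of composite, its adjoining function and the map that implements the isomorphism are Holkar's~\cite{H2}. Our formulae for $b$ and $\mu$ adapt the classical construction, going back to Mackey and Bruhat, of rho-functions and quasi-invariant measures on a homogeneous space; see \cite[Chapter~VII, \S2]{Bou} and \cite[Section~2.6]{Fol}. The passage to equivariant functions is the usual change of model for induced representations, as in Blattner~\cite{Bla} and Rieffel~\cite{Rie}. Representations induced by topological correspondences are treated by Renault~\cite{Ren2}. Our contribution is the observation that the classical construction, carried out on $X$ alone, suffices for the whole theorem. From~\cite{H1} we use only the construction of $\Hils(\cdot)$, which is needed to state the theorem. No result of~\cite{H2} is used.

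The first section fixes conventions and proves an elementary lemma on orbit integrals. The second constructs the composite and proves the main result, Theorem~\ref{thm:main}. The third contains examples, the last of which shows that paracompactness of $\Omega$ alone does not guarantee that a composite exists.

\section{Preliminaries}

\subsection{Revision}

We keep the conventions of~\cite{H1,H2}. \emph{Compact} means quasi-compact and Hausdorff. A locally compact groupoid has a Hausdorff unit space and Hausdorff range fibres, but is not assumed to be Hausdorff or second countable. For a locally compact space $S$, the space $\Cc(S)$ is spanned by the compactly supported continuous functions on open Hausdorff subsets, extended by zero. Measures are positive Radon measures. We write $r$ and $s$ for range and source maps, and also for left and right momentum maps. The fibre of a right space $X$ over a unit $v$ is $X_v$.

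Fubini's theorem will be needed only for compactly supported continuous functions on a product of two locally compact Hausdorff spaces. We also use the following standard fact without further comment \cite[Lemme~1.2]{Ren1}. Let $\{\nu_t\}$ be a continuous family of measures along $S\to T$, with $T$ Hausdorff, and let $q\colon W\to T$ be continuous. If $F\in\Cc(S\times_TW)$, then $w\mapsto\int F(\cdot,w)\dd\nu_{q(w)}$ lies in $\Cc(W)$.

All bispaces in this article are Hausdorff. A right action of $H$ on a locally compact Hausdorff space $X$ is \emph{proper} if
\[
\{(x,\gamma)\in X\rtimes H: x\in K,\ x\gamma\in K'\}
\]
is compact for all compact $K,K'\subseteq X$. This is the form of properness in \cite[Proposition~1.6(iv)]{H2}. It implies that $X\rtimes H$ is Hausdorff.

\begin{definition}[{\cite[Definition~2.1]{H1}}]
A \emph{topological correspondence} $(X,\alpha)$ from $(G,\chi)$ to $(H,\kappa)$ consists of the following.
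\begin{enumerate}[label=\roman*),leftmargin=*]
\item A locally compact $G$-$H$-bispace $X$ on which $H$ acts properly.
\item A continuous family $\{\alpha_v\}_{v\in H^{(0)}}$ of non-zero measures along $s\colon X\to H^{(0)}$ such that $\int f(x\gamma)\dd\alpha_{r(\gamma)}(x)=\int f\dd\alpha_{s(\gamma)}$ for $f\in\Cc(X)$ and $\gamma\in H$.
\item A continuous $H$-invariant cocycle $\Delta\colon G\ltimes X\to\R^+_*$, the \emph{adjoining function}, such that for all $v\in H^{(0)}$ and $\Phi\in\Cc(G\ltimes X)$
\begin{multline}\label{Q}\tag{Q}
\int_X\int_G\Phi(\eta\inv,x)\dd\chi^{r(x)}(\eta)\dd\alpha_v(x)\\
=\int_X\int_G\Phi(\eta,\eta\inv x)\,\Delta(\eta,\eta\inv x)\dd\chi^{r(x)}(\eta)\dd\alpha_v(x).
\end{multline}
\end{enumerate}
\end{definition}

The cocycle identity reads $\Delta(\eta\eta',x)=\Delta(\eta,\eta'x)\Delta(\eta',x)$, and invariance reads $\Delta(\eta,x\gamma)=\Delta(\eta,x)$. Both are standing properties of adjoining functions in~\cite{H2}, so we have put them in the definition. By Tietze's theorem, \eqref{Q} also holds for $\Phi\in\Cc(G\ltimes X_v)$.

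For $f,f'\in\Cc(X)$, $\phi\in\Cc(G)$ and $\psi\in\Cc(H)$, put
\begin{align*}
(\phi f)(x)&=\int_G\phi(\eta)f(\eta\inv x)\,\Delta^{1/2}(\eta,\eta\inv x)\dd\chi^{r(x)}(\eta),\\
(f\psi)(x)&=\int_H f(x\gamma)\psi(\gamma\inv)\dd\kappa^{s(x)}(\gamma),\\
\inpro{f}{f'}(\gamma)&=\int_X\overline{f(x)}f'(x\gamma)\dd\alpha_{r(\gamma)}(x).
\end{align*}

\begin{theorem}[{\cite[Theorem~2.10]{H1}}]
These formulae make $\Cc(X)$ a $\Cc(G)$-$\Cc(H)$-bimodule with a $\Cc(H)$-valued inner product. Its Hausdorff completion is a $\Cst$-correspondence $\Hils(X)$ from $\Cst(G,\chi)$ to $\Cst(H,\kappa)$.
\end{theorem}

The norm of $\psi\in\Cc(H)$ in $\Cst(H,\kappa)$ is at most
\[
\|\psi\|_I=\sup_v\,\max\Bigl\{\int|\psi(\gamma)|\dd\kappa^v(\gamma),\ \int|\psi(\gamma\inv)|\dd\kappa^v(\gamma)\Bigr\}.
\]
The interior tensor product $\Hils(X)\htens\Hils(Y)$ carries the inner product $\inpro{f\otimes g}{f'\otimes g'}=\inpro{g}{\inpro{f}{f'}g'}$ and the left action $\phi(f\otimes g)=\phi f\otimes g$; see \cite[Chapter~4]{Lan}. Since $\|f\otimes g\|\le\|f\|\|g\|$, the algebraic tensor product $\Cc(X)\otimes\Cc(Y)$ has dense image in it.

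\begin{remark}
Asking only for quasi-compactness in the definition of properness would add no cases to the theorem. Indeed, if $X$ is Hausdorff and the inner products lie in $\Cc(H)$, then $H$ is Hausdorff. Otherwise some universal net of units $v_i$ converges both to a non-unit $\gamma$ and to $v=r(\gamma)$. For $\psi\in\Cc(H)$, the net $\psi(v_i)$ tends to the sum of the values of $\psi$ at all limits of $(v_i)$, as one checks for $\psi$ supported in an open Hausdorff set. Take $x\in\supp\alpha_v$, take $f\ge0$ in $\Cc(X)$ positive at $x$ and $x\gamma$, and put $\psi=\inpro ff$. The sum is then at least $\psi(v)+\psi(\gamma)>\psi(v)$, whereas $\psi(v_i)\to\psi(v)$ by the continuity of $\alpha$. This remark is not used below.
\end{remark}

\subsection{Orbit integrals for proper actions}

Let $(H,\kappa)$ act properly on a locally compact Hausdorff space $S$. The quotient map $\pi\colon S\to S/H$ is open, and $S/H$ is locally compact and Hausdorff \cite[Section~2]{Tu}. Hence each compact subset of $S/H$ lies in the image of a compact subset of $S$. For $F\in\Cc(S)$, put
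\[
\Lambda F(\pi z)=\int_HF(z\gamma)\dd\kappa^{s(z)}(\gamma).
\]
The next lemma is well known. We include its proof for completeness.

\begin{lemma}\label{lem:orbit}
\begin{enumerate}[label=\roman*),leftmargin=*]
\item The map $\Lambda$ sends $\Cc(S)$ onto $\Cc(S/H)$. For each compact $L\subseteq S/H$ there is $e\ge0$ in $\Cc(S)$ with $\Lambda e=1$ on $L$.
\item If $S/H$ is paracompact, there is a \emph{Bruhat function}: a continuous $c\ge0$ on $S$ that does not vanish identically on any orbit, and such that $\supp c\cap\pi\inv(L)$ is compact for each compact $L\subseteq S/H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): By properness, the support of $(z,\gamma)\mapsto F(z\gamma)$ is compact over each compact set of points $z$. So the integral is continuous in $z$. It is constant on orbits by the left invariance of $\kappa$, and $\Lambda F$ vanishes off $\pi(\supp F)$. Given $L$, choose $F_0\ge0$ in $\Cc(S)$ that is positive somewhere on each orbit in $L$. As $\kappa$ has full support, $\Lambda F_0\ge\delta$ on $L$ for some $\delta>0$. Take $e=F_0/\max(\Lambda F_0\circ\pi,\delta)$. If $\xi\in\Cc(S/H)$ is supported in $L$, then $\xi=\Lambda(e\cdot\xi\circ\pi)$.

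(ii): Take a partition of unity $(\xi_j)$ on $S/H$ whose supports are compact and form a locally finite family. Choose $e_j$ for $\supp\xi_j$ as in~(i), and put $c=\sum_je_j\cdot\xi_j\circ\pi$. Over a compact set only finitely many terms are non-zero, and each term has compact support.
\end{proof}

\section{Composition of correspondences}

\subsection{The space of the composite}

Fix topological correspondences $(X,\alpha)$ from $(G_1,\chi_1)$ to $(G_2,\chi_2)$ and $(Y,\beta)$ from $(G_2,\chi_2)$ to $(G_3,\chi_3)$, with adjoining functions $\Delta_1$ and $\Delta_2$. The letters $\eta$, $\gamma$ and $\zeta$ denote arrows of $G_1$, $G_2$ and $G_3$, respectively. We write $z=(x,y)$ for a point of the closed subspace $Z=X\times_{G_2^{(0)}}Y$ of $X\times Y$. There are three commuting actions on $Z$:
\[
\eta z=(\eta x,y),\qquad z\gamma=(x\gamma,\gamma\inv y),\qquad z\zeta=(x,y\zeta).
\]
The action of $G_2$ is proper because it is proper on $X$. Let $\Omega=Z/G_2$. From now on, $\pi\colon Z\to\Omega$ and $\Lambda\colon\Cc(Z)\to\Cc(\Omega)$ refer to this action. As $\pi$ is open, the other two actions descend and make $\Omega$ a $G_1$-$G_3$-bispace.

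\begin{lemma}\label{lem:proper}
The groupoid $G_3$ acts properly on $\Omega$.
\end{lemma}

\begin{proof}
The space $\Omega\rtimes G_3$ is Hausdorff, being the quotient of the Hausdorff space $Z\rtimes G_3\subseteq X\times(Y\rtimes G_3)$ by a proper action of $G_2$. Let $L\subseteq\Omega$ be compact. Choose compact $K\subseteq X$ and $K'\subseteq Y$ with $L\subseteq\pi(Z\cap(K\times K'))$. Suppose that $\omega,\omega\zeta\in L$. Then $\omega=\pi(x,y)$ with $(x,y)\in K\times K'$, and $(x\gamma,\gamma\inv y\zeta)\in K\times K'$ for some $\gamma$. Properness on $X$ confines $\gamma$ to a quasi-compact set $C$. So $y\zeta$ lies in the compact set $CK'$, and properness on $Y$ confines $(y,\zeta)$ to a compact set. Hence the closed set $\{(\omega,\zeta):\omega,\omega\zeta\in L\}$ is compact.
\end{proof}

For $u\in G_3^{(0)}$ and $F\in\Cc(Z)$, let
\[
m_u(F)=\int_Y\int_XF(x,y)\dd\alpha_{r(y)}(x)\dd\beta_u(y).
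\]
This is a continuous family of non-zero measures, with $m_u$ carried by $Z_u=\{z:s(y)=u\}$. It is $G_3$-invariant because $\beta$ is. It satisfies \eqref{Q} for the action of $G_1$ with the cocycle $\Delta_1(\eta,x)$: apply \eqref{Q} for $\alpha_{r(y)}$ with $y$ fixed, and integrate against $\beta_u$.

\subsection{The measures and the isomorphism}

We look for a continuous function $b\colon Z\to\R^+_*$ and measures $\mu_u$ on $\Omega$, for $u\in G_3^{(0)}$, such that
\begin{gather}
b(z\zeta)=b(z),\qquad b(z\gamma)=\Delta_2(\gamma\inv,y)\,b(z),\label{B}\tag{B}\\
\mu_u(\Lambda F)=m_u(bF)\qquad\text{for all }F\in\Cc(Z).\label{W}\tag{W}
\end{gather}
By Tietze's theorem, \eqref{W} then also holds for $F\in\Cc(Z_u)$.

\begin{proposition}\label{prop:exist}
Let $c$ be a Bruhat function for the action of $G_2$ on $X$. Then
\begin{align*}
b(x,y)&=\int_{G_2}c(x\gamma)\,\Delta_2(\gamma,\gamma\inv y)\dd\chi_2^{s(x)}(\gamma),\\
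\mu_u(\xi)&=\int_Z\xi(\pi z)\,c(x)\dd m_u(z),\qquad\xi\in\Cc(\Omega),
\end{align*}
define a pair $(b,\mu)$ that satisfies \eqref{B} and \eqref{W}.
\end{proposition}

\begin{proof}
For compact $K\subseteq Z$, the set
\[
E_K=\{(z,\gamma)\in Z\rtimes G_2:z\in K,\ x\gamma\in\supp c\}
\]
is compact. Indeed, $x\gamma$ lies in the compact part of $\supp c$ over a fixed compact subset of $X/G_2$, and the action on $X$ is proper. It follows that $b$ is finite and continuous. If $\supp\xi\subseteq\pi(K)$, the integrand defining $\mu_u(\xi)$ is supported in $\{z\gamma:(z,\gamma)\in E_K\}$. So $\mu_u$ is a Radon measure. Also $b>0$, since $c$ does not vanish on the orbit of $x$ and $\chi_2$ has full support.

The function $b$ is $G_3$-invariant because $\Delta_2$ is. For $\gamma_0\in G_2^{s(x)}$, the left invariance of $\chi_2$ and the cocycle identity give
\[
b(z\gamma_0)=\int_{G_2}c(x\gamma)\,\Delta_2(\gamma_0\inv\gamma,\gamma\inv y)\dd\chi_2^{s(x)}(\gamma)=\Delta_2(\gamma_0\inv,y)\,b(z).
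\]
This proves \eqref{B}.

Let $F\in\Cc(Z)$. As $E_{\supp F}$ is compact, the function
\[
\Phi(\gamma,y)=\int_Xc(x)\,F(x\gamma\inv,\gamma y)\dd\alpha_{r(y)}(x)
\]
lies in $\Cc(G_2\ltimes Y)$. For $\gamma\in G_2^{r(y)}$ we have
\begin{align*}
\Phi(\gamma\inv,y)&=\int_Xc(x)\,F(x\gamma,\gamma\inv y)\dd\alpha_{r(y)}(x),\\
\Phi(\gamma,\gamma\inv y)&=\int_Xc(x\gamma)\,F(x,y)\dd\alpha_{r(y)}(x),
\end{align*}
where the second line uses the invariance of $\alpha$. Insert these in \eqref{Q} for $\beta_u$ and interchange the integrals over $X$ and $G_2$. The left side becomes $\mu_u(\Lambda F)$ and the right side becomes $m_u(bF)$.
\end{proof}

\begin{proposition}\label{prop:corr}
Let $(b,\mu)$ be any pair satisfying \eqref{B} and \eqref{W}. Then $(\Omega,\mu)$ is a topological correspondence from $(G_1,\chi_1)$ to $(G_3,\chi_3)$ with adjoining function
\begin{equation}\label{eq:delta}
\Delta_{1,2}(\eta,\pi z)=\Delta_1(\eta,x)\,b(z)/b(\eta z).
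\end{equation}
\end{proposition}

\begin{proof}
Properness is Lemma~\ref{lem:proper}. The map $\Lambda$ is surjective and commutes with the action of $G_3$, and $b$ is positive and $G_3$-invariant. So \eqref{W} shows that $\mu$, like $m$, is a continuous $G_3$-invariant family of non-zero measures along the momentum map.

Replacing $z$ by $z\gamma$ in \eqref{eq:delta} leaves $\Delta_1$ unchanged and multiplies both $b(z)$ and $b(\eta z)$ by $\Delta_2(\gamma\inv,y)$. So $\Delta_{1,2}$ is well defined, and it is continuous because $\pi$ is open. The formula shows that it is a $G_3$-invariant cocycle.

It remains to check \eqref{Q}. Given $\Phi\in\Cc(G_1\ltimes\Omega)$, choose a compact $L\subseteq\Omega$ with $\Phi(\eta,\omega)=0$ for $\omega\notin L$, and choose $e$ for $L$ as in Lemma~\ref{lem:orbit}. Then $\Theta(\eta,z)=\Phi(\eta,\pi z)e(z)$ lies in $\Cc(G_1\ltimes Z)$, and its orbit integral in the variable $z$ is $\Phi$. Define $F_1,F_2\in\Cc(Z)$ by
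\begin{align*}
F_1(z)&=\int_{G_1}\Theta(\eta\inv,z)\dd\chi_1^{r(x)}(\eta),\\
F_2(z)&=\int_{G_1}\Theta(\eta,\eta\inv z)\,\Delta_{1,2}(\eta,\eta\inv\pi z)\dd\chi_1^{r(x)}(\eta).
\end{align*}
The actions of $G_1$ and $G_2$ commute, so by Fubini's theorem the two sides of \eqref{Q} for $\Phi$ are $\mu_u(\Lambda F_1)$ and $\mu_u(\Lambda F_2)$. By \eqref{W}, these equal $m_u(bF_1)$ and $m_u(bF_2)$. By \eqref{eq:delta}, the latter are the two sides of \eqref{Q} for $m_u$ and the function $\Theta(\eta,z)b(z)$. Hence they agree.
\end{proof}

\begin{definition}[{\cite[Definition~2.17]{H2}}]
We call $(\Omega,\mu)$ a \emph{composite} of $(X,\alpha)$ and $(Y,\beta)$ if \eqref{B} and \eqref{W} hold for some continuous $b\colon Z\to\R^+_*$.
\end{definition}

In the language of~\cite{H2}, condition \eqref{B} says that $b$ is a $G_3$-invariant $0$-cochain with coboundary $(z,\gamma)\mapsto\Delta_2(\gamma\inv,y)$, and \eqref{W} says that $bm_u=\mu_u\circ\lambda$.

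\begin{theorem}\label{thm:main}
Let $(X,\alpha)\colon(G_1,\chi_1)\to(G_2,\chi_2)$ and $(Y,\beta)\colon(G_2,\chi_2)\to(G_3,\chi_3)$ be topological correspondences between locally compact groupoids with Haar systems, with $X$ and $Y$ Hausdorff and second countable. Then a composite exists. Every composite $(\Omega,\mu)$ is a topological correspondence, and
\[
\Hils(X)\htens_{\Cst(G_2,\chi_2)}\Hils(Y)\simeq\Hils(\Omega)
\]
as $\Cst$-correspondences from $\Cst(G_1,\chi_1)$ to $\Cst(G_3,\chi_3)$.
\end{theorem}

\begin{proof}
The space $X/G_2$ is locally compact, Hausdorff and second countable, hence paracompact. So the first two claims follow from Lemma~\ref{lem:orbit} and Propositions~\ref{prop:exist} and~\ref{prop:corr}.

Let $(b,\mu)$ be any pair satisfying \eqref{B} and \eqref{W}. For $F\in\Cc(Z)$ and $\xi\in\Cc(\Omega)$, put
\[
UF=\Lambda(b^{-1/2}F),\qquad\tilde\xi=b^{1/2}\cdot\xi\circ\pi.
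\]
Then $U$ maps $\Cc(Z)$ onto $\Cc(\Omega)$, and $\tilde\xi$ determines $\xi$. For $\phi\in\Cc(G_1)$ we have three formulae in which $b$ no longer appears:
\begin{align}
\widetilde{UF}(z)&=\int_{G_2}F(z\gamma)\,\Delta_2^{1/2}(\gamma,\gamma\inv y)\dd\chi_2^{s(x)}(\gamma),\label{eq:U}\\
\widetilde{\phi\xi}(z)&=\int_{G_1}\phi(\eta)\,\tilde\xi(\eta\inv z)\,\Delta_1^{1/2}(\eta,\eta\inv x)\dd\chi_1^{r(x)}(\eta),\label{eq:left}\\
\inpro{UF}{\xi}(\zeta)&=\int_Z\overline{F(z)}\,\tilde\xi(z\zeta)\dd m_{r(\zeta)}(z).\label{eq:inner}
\end{align}
The first holds because $b(z)/b(z\gamma)=\Delta_2(\gamma,\gamma\inv y)$. The second follows from \eqref{eq:delta}. For the third, apply \eqref{W} to $z\mapsto b^{-1/2}(z)\overline{F(z)}\xi(\pi(z)\zeta)$ and use $b(z)=b(z\zeta)$. Below, $f\otimes g$ also denotes the function $(x,y)\mapsto f(x)g(y)$ on $Z$.

\medskip\noindent\textbf{The Hilbert modules.}
Let $f,f'\in\Cc(X)$ and $g,g'\in\Cc(Y)$, and put $\xi=U(f'\otimes g')$. By \eqref{eq:U} and Fubini's theorem,
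\begin{align*}
\int_X\overline{f(x)}\,\tilde\xi(x,y)\dd\alpha_{r(y)}(x)
&=\int_{G_2}\inpro f{f'}(\gamma)\,g'(\gamma\inv y)\,\Delta_2^{1/2}(\gamma,\gamma\inv y)\dd\chi_2^{r(y)}(\gamma)\\
&=(\inpro f{f'}g')(y).
\end{align*}
Using this at the point $y\zeta$ in \eqref{eq:inner} gives
\[
\inpro{U(f\otimes g)}{U(f'\otimes g')}=\inpro g{\inpro f{f'}g'}.
\]
So $U$ induces a linear map $V\colon\Hils(X)\htens\Hils(Y)\to\Hils(\Omega)$ that preserves inner products.

To see that $V$ has dense range, let $F\in\Cc(Z)$ and $\varepsilon>0$. Choose $h=f_0\otimes g_0$ with $f_0,g_0\ge0$ and $h=1$ on $\supp F$. The Stone--Weierstrass theorem gives $T\in\Cc(X)\otimes\Cc(Y)$ with $|F-T|\le\varepsilon$ on $\supp h$. Then $hT\in\Cc(X)\otimes\Cc(Y)$ and $|F-hT|\le\varepsilon h$. Hence $\xi=UF-U(hT)$ satisfies $|\xi|\le\varepsilon\,Uh$ pointwise, and
\[
\|\xi\|^2\le\|\inpro\xi\xi\|_I\le\varepsilon^2\|\inpro{Uh}{Uh}\|_I.
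\]
As $h$ does not depend on $\varepsilon$ and $U$ is onto $\Cc(\Omega)$, the range of $V$ is dense. Being isometric, $V$ is surjective. It is a module map, since
\[
\inpro{Vw'}{V(wa)}=\inpro{w'}{w}a=\inpro{Vw'}{(Vw)a}
\]
for all vectors $w,w'$ and all $a\in\Cst(G_3,\chi_3)$. Thus $V$ is unitary.

\medskip\noindent\textbf{The representations.}
Let $\phi\in\Cc(G_1)$, and put $\xi=\phi\,U(f\otimes g)$ and $\xi'=U(\phi f\otimes g)$. By \eqref{eq:U}, \eqref{eq:left} and the $G_2$-invariance of $\Delta_1$, both $\tilde\xi(x,y)$ and $\tilde\xi'(x,y)$ are the integral of
\[
\phi(\eta)\,f(\eta\inv x\gamma)\,g(\gamma\inv y)\,\Delta_1^{1/2}(\eta,\eta\inv x)\,\Delta_2^{1/2}(\gamma,\gamma\inv y)
\]
against $\chi_1^{r(x)}\times\chi_2^{s(x)}$. So $\xi=\xi'$. By continuity, $V$ intertwines the representations of $\Cst(G_1,\chi_1)$.
\end{proof}

\begin{remark}
Second countability was used only to make $X/G_2$ paracompact, and so only for existence. The proof of the isomorphism for a given composite uses neither countability nor paracompactness.

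Once one pair $(b,\mu)$ is known, so are all the others. If $b'$ also satisfies \eqref{B}, then $b'/b=k\circ\pi$ for a positive continuous $G_3$-invariant function $k$ on $\Omega$. Since $\Lambda$ is surjective, $k\mu$ is the unique family that satisfies \eqref{W} with $b'$. Compare the uniqueness statement in~\cite{H3}.
\end{remark}

\section{Examples}

\begin{example}
Suppose that the three groupoids are spaces, so that $X$ and $Y$ are topological quivers. Then $c=1$ is a Bruhat function. For the Haar systems of unit point masses it gives $\Omega=Z$, $b=1$ and $\mu=m$.
\end{example}

\begin{example}
Let $G_1=G$ be a locally compact group, $G_2=H$ a closed subgroup and $G_3$ the trivial group. Write $\delta_G$ and $\delta_H$ for the modular functions. Let $X=G$ with a right Haar measure, and let $Y$ be a point. Then $\Delta_1=1$, $\Delta_2=\delta_H\inv$ and $\Omega=G/H$. Proposition~\ref{prop:exist} gives
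\[
b(x)=\int_Hc(x\gamma)\,\delta_H(\gamma)\inv\dd\chi_2(\gamma).
\]
Here $b/\delta_G$ is a rho-function, and \eqref{W} is the quotient integral formula of \cite[Section~2.6]{Fol}. Since $b(x\gamma)=\delta_H(\gamma)b(x)$, the function $b$ cannot be $G_1$-invariant unless $H$ is unimodular. Our proof never needs it to be.
\end{example}

\begin{example}
It is suggested in~\cite{H2}, outside the statement of the theorem, that a composite exists whenever $\Omega$ is paracompact. The following example shows that this is not enough for \eqref{B}.

Let $M$ be the long line with a smooth structure and an orientation. Let $G_1$ be trivial, and let $G_2=M\times\R^+_*$ be the constant group bundle with Haar measure $\mathrm dt/t$. Let $X$ be the space of positive tangent vectors to $M$, with $G_2$ acting by scaling and with the measures induced by $\mathrm dt/t$. Cover $M$ by open intervals $O_i$. Put $N=\bigsqcup_iO_i$, and let $G_3=N\times_MN$ with the counting measures. Let $Y=N\times\R$ with Lebesgue measure on the fibres, where $G_2$ acts by $t(n,a)=(n,ta)$ and $G_3$ acts on $N$. Both $X$ and $Y$ are topological correspondences, and $\Delta_2(t,y)=t\inv$. The map $(v,n,a)\mapsto(n,av)$ identifies $\Omega$ with $\bigsqcup_iTO_i$, which is paracompact.

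If $b$ satisfied \eqref{B}, then $b(v,n,0)$ would not depend on $n$, and $b(tv,n,0)=t\,b(v,n,0)$. This would define a continuous Riemannian metric on $M$, which is impossible because $M$ is connected and not metrisable. In this example it is $X/G_2=M$ that fails to be paracompact.
\end{example}

\end{document}
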